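\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ret}{\mathsf{ret}}

\begin{document}
\pagestyle{plain}
\title{Deciding Equivalence of Conservative Program Schemes in Elementary Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 1967, Paterson singled out the liberal program schemes, which never compute the same term twice, and left their equivalence problem open. To our knowledge it has remained open even for conservative schemes, where every assignment reads the variable it overwrites. We prove that equivalence of conservative schemes is decidable in elementary time. We obtain decidability for all liberal schemes, except those whose runs contain arbitrarily many, arbitrarily long, independent computations that do not reach the result. We also show that the related problem for free schemes is not primitive recursive.
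\end{abstract}

\section{Introduction}

Program schemes are programs whose function and predicate symbols have no fixed meaning. Two schemes are equivalent if, under every interpretation, both diverge or both return the same result. This is the correctness criterion for a program transformation that knows nothing about the operations involved. Luckham, Park and Paterson proved it undecidable~\cite{LPP70}, using programs that repeat earlier work. Paterson~\cite{Pat67} also studied schemes without such repetition: \emph{free} schemes never test the same atom twice, and \emph{liberal} schemes never compute the same term twice. He left equivalence open for both classes.

A simple way to ensure liberality is to allow only assignments of the form $x:=f(\ldots,x,\ldots)$. Such schemes are called \emph{conservative}. They include deterministic multitape automata, whose equivalence problem was solved in 1991 by Harju and Karhum\"aki~\cite{HK91}. That solution covers schemes whose variables do not interact. When variables may interact, the decision procedure we know of for conservative schemes requires them to be free and structured, and to use each symbol at most once~\cite{LDH03}.

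In this paper we decide equivalence of all conservative schemes, with no restriction on control flow, arities or termination. More generally, we treat the liberal schemes that are \emph{tame}, which means that they have a bounded number of long, independent computations whose values do not occur in the result. The problem for liberal schemes that are not tame remains open.

\begin{figure}[htb]
\[
\begin{array}{l@{\qquad\qquad}l}
S_1:\ \textbf{loop} & S_2:\ \textbf{loop}\\
\quad\textbf{if }p(x)\textbf{ return }z;\ x:=f(x,z) & \quad\textbf{if }p(x)\textbf{ return }z;\ x:=f(x,z)\\
\quad\textbf{if }p(y)\textbf{ return }z;\ y:=g(y) & \quad\textbf{if }p(x)\textbf{ return }z;\ x:=f(x,z)\\
 & \quad\textbf{if }p(y)\textbf{ return }z;\ y:=g(y)
\end{array}
\]
\caption{Two equivalent conservative schemes.}\label{fig:ex}
\end{figure}

Figure~\ref{fig:ex} shows some of the obstacles. Both schemes search two sequences of values for one that satisfies $p$, and both diverge if there is none. They are equivalent, but on the same interpretation they compute different terms, perform different tests, and drift arbitrarily far apart. Binary symbols add a further obstacle: one scheme may store $h(x,y)$ in $x$ and the other in $y$, so the variables of the two schemes need not correspond.

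Our two-phase procedure resembles the one by which Seidl, Palenta and Maneth~\cite{SPM19} decide equivalence of separated basic macro tree transducers. They first produce output as early as possible, so that equivalent transducers produce it in the same places. They then collect conjunctions of equalities, which stabilize because the number of unknowns is bounded. In our first phase, a run is rewritten into a word in which every relevant test appears as early as possible, and in which values carry names that do not depend on the scheme. The main work is to prove that boundedly many names suffice. In the second phase we collect conjunctions of equalities. Their unknowns range over a skew field rather than over trees, as in~\cite{HK91}.

\section{Liberal Program Schemes}\label{s:schemes}

A \emph{scheme} is a finite flowchart over variables $x_1,\ldots,x_n$ with instructions
\[
x_i:=f(\underline x),\qquad x_i:=x_j,\qquad
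\textbf{if }p(\underline x)\textbf{ goto }\ell\textbf{ else }\ell',\qquad
\textbf{return }\underline x,
\]
where $\underline x$ stands for a tuple of variables. It suffices to consider Herbrand interpretations~\cite{LPP70}. There, the variables initially hold distinct constants, the \emph{inputs}, which occur in no instruction. Function symbols build terms, and an interpretation gives a truth value to every ground atom. A return instruction yields the \emph{result} $\ret(\underline t)$, where $\underline t$ is the tuple of returned terms and $\ret$ is a new symbol of the appropriate rank. Two schemes are \emph{equivalent} if, under every interpretation, neither halts or both halt with the same result.

Let the ranked alphabet $\Sigma$ consist of the inputs, the function and predicate symbols, and the symbols $\ret$. Let $r\ge1$ bound the ranks. Thus atoms and results also belong to the set $\T_\Sigma$ of ground terms. The \emph{arguments} of $f(t_1,\ldots,t_l)$ are $t_1,\ldots,t_l$. The \emph{terms of a run} are the inputs, the assigned values, the tested atoms, and the result.

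A scheme is \emph{free} if no path through the flowchart tests the same atom twice. It is \emph{liberal} if no run computes the same term twice by assignments $x_i:=f(\underline x)$. It is \emph{conservative} if all its assignments have the form $x_i:=f(\underline x)$ with $x_i$ occurring in $\underline x$.

Consider a halting run. A \emph{dead end} of length $k$ is a sequence $u_1,\ldots,u_k$ of terms of the run such that each is an argument of the next and none is a subterm of the result. Two dead ends are \emph{independent} if no term of either one is a subterm of a term of the other. A scheme is \emph{$k$-tame} if no halting run has $k$ pairwise independent dead ends of length $k$. It is \emph{tame} if it is $k$-tame for some $k\geq1$. A $k$-tame scheme is also $(k+1)$-tame.

\begin{example}
The following scheme is liberal but not conservative:
\[
\begin{array}{l}
\textbf{while }p(x)\ \{\ y:=g(x);\ \textbf{while }q(y)\ \{\,z:=h(z,y);\ y:=g'(y)\,\};\ x:=f(x)\ \}\\
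\textbf{return }z
\end{array}
\]
Each value of $y$ occurs in the result unless it is the last one of its inner loop. So a dead end of length~3 starts with a value of $x$. Any two such values are comparable in the subterm order, and the scheme is 3-tame. Without the assignment to $z$ it is not tame. \qed
\end{example}

It is convenient to treat assignments and tests alike. A \emph{machine} has registers $y_1,\ldots,y_m$ and a finite set of states, among them an initial state and two states $\mathsf{halt}$ and $\mathsf{trap}$ without successors. Every other state has an instruction $y_j:=f(\underline y)$ with $f\in\Sigma$, a $0$-successor and a $1$-successor. The symbols $\ret$ are used exactly in the steps that lead to $\mathsf{halt}$.

A \emph{path} starts in the initial state and chooses one bit at each step. Each of its steps \emph{computes} a term. The \emph{run} under $I:\T_\Sigma\to\{0,1\}$ is the maximal path that chooses the bit $I(u)$ after computing $u$. If it reaches $\mathsf{halt}$, its last term is the result. We require:
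\begin{quote}
(L) No path reads an unwritten register or computes a term twice.
\end{quote}
We often use the following consequence of (L). If $u$ has been computed and is an argument of a term computed later, then $u$ stays in a register in between.

\begin{lemma}\label{l:machine}
From a liberal scheme with at most $n$ variables one can construct, in elementary time, a machine with $m=n+1$ registers that satisfies \emph{(L)} and has the following property. Under every $I$, it halts iff the scheme halts under the restriction of $I$ to atoms, and then both runs have the same terms and the same result.
\end{lemma}

This is a variant of Paterson's transformation of liberal schemes into free ones~\cite{Pat67}. Its proof is in the Appendix.

\section{Normalization of Runs}\label{s:normal}

In this section we fix two machines $M,M'$ that come from liberal $k$-tame schemes. They have the same alphabet $\Sigma$, $m$ registers, and at most $s$ states each. We attach words to their runs such that equivalence of the machines becomes equality of signed counts of these words, up to commutation of letters.

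We first describe interpretations by finite data. A \emph{table} consists of a set of colours $C=\Z/c\Z$, a map $f^C:C^l\to C$ for each $f\in\Sigma$ of rank $l$, and a map $\beta:C\to\{0,1\}$. A \emph{patch} is a map $\delta:\T_\Sigma\to C$ whose support $\supp(\delta)=\{u\mid\delta(u)\ne0\}$ is finite. It defines a colouring $\chi$ by
\[
\chi(u)=f^C(\chi(u_1),\ldots,\chi(u_l))+\delta(u)\qquad\text{for }u=f(u_1,\ldots,u_l),
\]
and the interpretation $I_\delta=\beta\circ\chi$.

\begin{lemma}\label{l:table}
If $M$ and $M'$ are not equivalent, then they disagree on $I_\delta$ for some table with at most $2s+m+2$ colours and some patch $\delta$.
\end{lemma}

The table keeps a diverging machine in a loop, and the patch takes care of the finitely many terms before the loop and of the other machine. The proof is in the Appendix. From now on we fix a table.

Call a pair $(\delta,t)$ of a patch and a term a \emph{profile}. Let $F_M(\delta,t)$ be $1$ if $M$ returns $t$ under $I_\delta$, and $0$ otherwise. For $P\subseteq\supp(\delta)$, let $\delta_P$ agree with $\delta$ on $P$ and vanish elsewhere. Define
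\[
\widehat F_M(\delta,t)=\sum_{P\subseteq\supp(\delta)}(-1)^{|\supp(\delta)\setminus P|}\,F_M(\delta_P,t).
\]
By M\"obius inversion, $F_M=F_{M'}$ iff $\widehat F_M=\widehat F_{M'}$.

A \emph{marked run} of $M$ with profile $(\delta,t)$ is given by a set $P\subseteq\supp(\delta)$ such that the run under $I_{\delta_P}$ returns $t$ and computes \emph{every} term of $\supp(\delta)$. Its \emph{sign} is $(-1)^{|\supp(\delta)\setminus P|}$. Each profile has finitely many marked runs.

\begin{lemma}\label{l:marked}
$\widehat F_M(\delta,t)$ is the sum of the signs of the marked runs of $M$ with profile $(\delta,t)$.
\end{lemma}
\begin{proof}
Group the sets $P$ with $F_M(\delta_P,t)=1$ by the run they induce. The terms of a run are closed under subterms, so their colours depend only on the values of the patch on these terms. If the run misses some $u\in\supp(\delta)$, then its group is closed under adding and removing $u$, and contributes $0$. \qed
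\end{proof}

\begin{example}
Take two colours, $f^C=0$ for all $f$, and $\beta$ the identity. Let $\supp(\delta)$ consist of $j\geq1$ of the atoms that the schemes of Figure~\ref{fig:ex} search through. A marked run must reach all of them, so $P$ contains just the atom that is reached last. This atom may differ for $S_1$ and $S_2$. But each scheme has exactly one marked run with this patch, and its sign is $(-1)^{j-1}$. \qed
\end{example}

All marked runs with a given profile compute a common set of terms, possibly in different orders. We now study this set. The following definitions depend only on the profile $(\delta,t)$.

Let $U$ be the set of subterms of $t$ and of the terms in $\supp(\delta)$. The \emph{core} $K$ consists of the subterms of $t$, and of all $u$ for which there is a sequence $u,u_1,\ldots,u_k$ in $U$ where each term is an argument of the next. The core is closed under subterms. A sequence of this kind inside $U\setminus K$ has at most $k$ terms.

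The \emph{leaves} of $z\in U\setminus K$ are the core terms that are arguments of subterms of $z$ outside the core. There are at most $r^k$ of them. The only leaf of a core term is the term itself. The elements of $\supp(\delta)\setminus K$ are called \emph{probes}. Two core terms are \emph{neighbours} if one is an argument of the other, or if both are leaves of one probe.

For a subterm-closed set $J\subseteq K$, the \emph{boundary} of $J$ consists of its elements that have a neighbour outside $J$. We call $J$ \emph{thin} if its boundary has at most $b=m\,r^k$ elements.

\begin{lemma}\label{l:thin}
Suppose that the profile has a marked run in $M$ or in $M'$.
\begin{enumerate}
\item At every moment of every such run, the set of core terms computed so far is thin.
\item The core has at most $w=k(2r^k+1)$ maximal elements in the subterm order.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $u$ be a computed core term with a neighbour $v$ that is not yet computed. If $u$ is an argument of $v$, then $u$ is in a register. Otherwise both are leaves of a probe $z$, which is not yet computed either. Take a sequence from $u$ to $z$ in which each term is an argument of the next and only $u$ is in the core. The last term of this sequence that has been computed is in a register, and $u$ is one of its leaves. So every boundary element is a leaf of one of at most $m$ terms.

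(2) Let $u\neq t$ be maximal in $K$. Then $u$ is not a subterm of $t$, so there is a sequence $u,u_1,\ldots,u_k$ as in the definition of $K$. The terms $u_1,\ldots,u_k$ lie outside $K$ and form a dead end of the run. Fix one such dead end for each $u$. If a term of the dead end of $u$ is a subterm of a term of the dead end of $v$, then $u$ is a leaf of $v_k$. Hence, among $a$ such dead ends, at most $a\,r^k$ pairs fail to be independent. By Tur\'an's theorem, at least $a/(2r^k+1)$ of them are pairwise independent. Tameness gives $a<w$. \qed
\end{proof}

For $u,v\in K$ we write $u\prec v$ if every thin set that contains all arguments of $v$ also contains $u$ and all neighbours of $u$. This relation is transitive, because thin sets are closed under subterms. Applying Lemma~\ref{l:thin}(1) just before $v$ is computed, we obtain:
\begin{quote}
$(*)$ If $u\prec v$, then every marked run of $M$ or $M'$ with this profile computes $u$ and all neighbours of $u$ before $v$.
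\end{quote}
In particular, $\prec$ is a strict partial order if there is a marked run. To bound its antichains, we need a fact about forests.

\begin{lemma}\label{l:comb}
Consider a finite rooted forest with at most $a$ roots, in which each node has at most $d$ children. Let $X$ be a set of more than $a(d+1)^p$ nodes. Then there are $x^*,x_1,\ldots,x_p\in X$ and pairwise disjoint paths $P_1,\ldots,P_p$ such that $P_i$ joins a proper ancestor of $x^*$ to $x_i$.
\end{lemma}
\begin{proof}
Let the weight of a node be the number of elements of $X$ in its subtree. Start at a heaviest root, and repeatedly move to a heaviest child until a node $x^*\in X$ of weight $1$ is reached. One move divides the weight by at most $d+1$, so the weight drops at least $p$ times. Where it drops, the current node is in $X$ or another of its children has positive weight. This gives a path from the current node to an element of $X$ that uses no other node of our walk. These paths are disjoint. \qed
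\end{proof}

\begin{lemma}\label{l:width}
Let $p=b\,w\,(r+1)^{2b+1}+1$ and $\nu=|\Sigma|\,(|\Sigma|m^r+1)^p$. If the profile has a marked run in $M$ or $M'$, then every antichain of $\prec$ has at most $\nu$ elements.
\end{lemma}
\begin{proof}
Fix a marked run. We define two forests on $K$, whose edges join neighbours.

In the first forest, the parent of a term is its argument that is computed last. The roots are constants, so there are at most $|\Sigma|$. If $u$ is the parent of $v$, then all arguments of $v$ are in registers just after $u$ is computed. So $u$ has at most $|\Sigma|m^r$ children.

In the second forest, the parent of a non-maximal term $u$ is some core term that has $u$ as an argument. There are at most $w$ roots, and each node has at most $r$ children.

Suppose that an antichain has more than $\nu$ elements. By Lemma~\ref{l:comb} for the first forest, it contains $u^*,u_1,\ldots,u_p$ with disjoint paths $P_i$ from proper subterms of $u^*$ to $u_i$. Since $u_i\not\prec u^*$, there are a thin set $J_i$ that contains the arguments of $u^*$, and a term $v_i\notin J_i$ that equals $u_i$ or is a neighbour of $u_i$. Each $J_i$ contains the starting points of \emph{all} the paths $P_1,\ldots,P_p$.

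No term $v$ equals $v_i$ for more than $b$ indices $i$. Otherwise, let $J$ be the thin set of one of these indices. For each such $i$, the path $P_i$ starts in $J$ and ends in $v\notin J$ or in a neighbour of $v$. So each of these disjoint paths contains a boundary element of $J$, which is impossible.

Hence the $v_i$ take more than $w(r+1)^{2b+1}$ values. Keep one index for each value and apply Lemma~\ref{l:comb} to the second forest. We get an index $j$ and $2b+1$ indices $i$ with disjoint paths $Q_i$, where $Q_i$ leads from $v_i$ to a term that has $v_j$ as a subterm. That term is outside $J_j$. So $P_i$ followed by $Q_i$ is a walk from inside $J_j$ to outside $J_j$, and contains a boundary element. Each term lies on at most two of these $2b+1$ walks. Therefore $J_j$ has more than $b$ boundary elements, a contradiction. \qed
\end{proof}

A \emph{naming} for a profile is a map $\eta:K\to\{1,\ldots,\nu\}$ such that distinct terms with the same name are comparable under $\prec$. By Lemma~\ref{l:width} and Dilworth's theorem~\cite{Dil50}, every profile that has a marked run has a naming. A \emph{named run} is a marked run together with a naming for its profile.

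We now assign letters to the core terms and the probes, which we call \emph{events}.
\begin{itemize}
\item A core term $v=f(u_1,\ldots,u_l)$ gets the letter $\bigl(\eta(v):=f(\eta(u_1),\ldots,\eta(u_l)),\ \delta(v)\bigr)$. It \emph{writes} $\eta(v)$ and \emph{reads} the $\eta(u_i)$.
\item A probe $z$ gets the letter $(z^\eta,\delta(z))$, where $z^\eta$ is obtained from $z$ by replacing each outermost occurrence of a core term by its name. It reads these names and writes nothing.
\end{itemize}
The height of $z^\eta$ is at most $k$, so all letters come from a finite alphabet $\Gamma$ that does not depend on the profile. Two letters \emph{conflict} if one writes a name that the other reads or writes. Let $\mathbb M$ be the quotient of $\Gamma^*$ in which letters without conflict commute. Its elements are called \emph{traces}.

The \emph{earliest word} of a named run lists the letters of the core terms in the order in which the run computes them. The letter of each probe is inserted as early as possible: directly after the last of its leaves, or at the beginning if it has none. Probes at the same place are sorted by a fixed order on $\Gamma$. The trace of the named run is the trace of this word.

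\begin{lemma}\label{l:trace}
Two named runs, each of $M$ or of $M'$, have the same trace iff they have the same profile and the same naming.
\end{lemma}
\begin{proof}
Let $z$ be an event that \emph{uses} the core term $u$, that is, $u$ is an argument of the core term $z$ or a leaf of the probe $z$. Let $v$ be a core term with $\eta(v)=\eta(u)$. We claim that in every earliest word for this profile and naming,
\begin{equation}\label{e:order}
v\text{ precedes }z\ \text{ if }v=u\text{ or }v\prec u,\qquad
z\text{ precedes }v\ \text{ if }u\prec v.
\end{equation}
The first part holds by $(*)$, since $u$ precedes $z$. For the second part, $z$ is a neighbour of $u$, or it is placed directly after a leaf that is $u$ or a neighbour of $u$. By $(*)$, all these terms are computed before $v$.

Suppose that profiles and namings agree. The two words then list the same events. Two events that write the same name are comparable under $\prec$, so they occur in the same order in both words. By~\eqref{e:order}, the same holds for a writer and a reader of one name. Thus one word is obtained from the other by exchanging adjacent letters without conflict.

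Conversely, execute an earliest word as a straight-line program whose variables are the names. By $(*)$ and~\eqref{e:order}, when an event uses $u$, the last preceding writer of $\eta(u)$ is $u$ itself. So the execution rebuilds every core term with its name and its $\delta$-value, and every probe with its $\delta$-value. The term $t$ is the only core term with root $\ret$. Exchanging adjacent letters without conflict does not change what is rebuilt. Hence the trace determines the profile and the naming. \qed
\end{proof}

For a trace $\tau$, let $\sigma_M(\tau)$ be the sum of the signs of the named runs of $M$ with trace $\tau$. By Lemma~\ref{l:trace}, this sum is finite.

\begin{theorem}\label{t:normal}
$M$ and $M'$ agree on $I_\delta$ for all patches $\delta$ of the given table iff $\sigma_M=\sigma_{M'}$.
\end{theorem}
\begin{proof}
Let $\tau$ be the trace of a named run of either machine, with profile $(\delta,t)$ and naming $\eta$. Being a naming depends only on the profile. So, by Lemma~\ref{l:trace}, the named runs with trace $\tau$ are exactly the marked runs with this profile, each equipped with $\eta$. Lemma~\ref{l:marked} gives $\sigma_M(\tau)=\widehat F_M(\delta,t)$ and $\sigma_{M'}(\tau)=\widehat F_{M'}(\delta,t)$.

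On all other traces both series vanish. Every profile on which $\widehat F_M$ or $\widehat F_{M'}$ is non-zero has a marked run, hence a naming, and so arises from some $\tau$. Therefore $\sigma_M=\sigma_{M'}$ iff $\widehat F_M=\widehat F_{M'}$ iff $F_M=F_{M'}$. \qed
\end{proof}

\section{Elementary Time}\label{s:time}

It remains to decide whether $\sigma_M=\sigma_{M'}$. We first show that a weighted automaton computes the difference. Let $\Z[\mathbb M]$ be the ring of finite integer combinations of traces.

\begin{lemma}\label{l:aut}
One can construct a number $d$, a row $\lambda\in\Z^{1\times d}$, a column $\gamma\in\Z^{d\times1}$ and a $d\times d$ matrix $T$ whose entries are integer combinations of letters, such that for all $j\geq0$,
\[
\lambda T^j\gamma=\sum_{|\tau|=j}\bigl(\sigma_M(\tau)-\sigma_{M'}(\tau)\bigr)\,\tau\qquad\text{in }\Z[\mathbb M].
\]
The construction takes time elementary in $k$ and in the sizes of the machines and the table.
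\end{lemma}
\begin{proof}
Encode a named run as a word with one position for each step. The position records the state, the chosen bit, the $\delta$-value of the computed term, whether that term is in $P$, and its name if it is in the core. It also records the part of the earliest word that is emitted there: the letter of the term if it is in the core, followed by the probes placed directly after it. Probes without leaves are emitted at the start of the first position. Probes at the same place have different letters, since equal letters would rebuild the same term. So the encoding uses a finite alphabet, and every named run has exactly one encoding.

The set of encodings is definable in monadic second-order logic.
\begin{itemize}
\item That the bits are those of the run under $I_{\delta_P}$ is checked by guessing the colour of each position.
\item By (L), positions correspond bijectively to the terms of the run. The $i$-th argument of a position is the last earlier position that writes the register read in place $i$.
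\item From the argument relation we define, in this order, subterms, $U$, $K$, leaves, neighbours, thin sets, $\prec$, namings, and the emitted letters.
\end{itemize}
The formula has elementary size. Its number of quantifier alternations is bounded by an absolute constant, since the parameters $k$ and $b$ only affect the lengths of quantifier blocks. B\"uchi's construction~\cite{Buc60} therefore gives a deterministic automaton for the encodings in elementary time.

Remove the states that lie on no accepting path. Each transition emits a word over $\Gamma$. It gets weight $-1$ if its term is in $\supp(\delta)\setminus P$, and weight $1$ otherwise. No cycle emits the empty word, as that would give infinitely many named runs with the same trace. So we can eliminate the transitions that emit nothing, adding up weights, and subdivide those that emit several letters. Take the disjoint union of the resulting weighted automata for $M$ and $M'$, and negate the initial weights of the second. Then $\lambda$, $T$ and $\gamma$ are its initial weights, transition matrix and final weights. \qed
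\end{proof}

We use two published results. The monoid $\mathbb M$ embeds in the free partially commutative group with the same commutations, and this group has a total order that is invariant under multiplication on both sides~\cite{DT92}. The rational group ring of such an ordered group embeds in a skew field, by the Malcev--Neumann theorem~\cite{Neu49}. Hence $\Z[\mathbb M]$ is a subring of a skew field $\mathbb D$.

For a column $\underline y$ of $d$ unknowns over $\mathbb D$, define conjunctions of equalities by
\[
\Phi^{(0)}=\mathrm{true},\qquad
\Phi^{(h+1)}=(\lambda\underline y\doteq0)\wedge\Phi^{(h)}[T\underline y/\underline y].
\]
Thus $\Phi^{(h)}$ says that $\lambda T^j\underline y=0$ for all $j<h$. The machines have the same series iff $\gamma$ satisfies every $\Phi^{(h)}$. The next lemma is the argument of Harju and Karhum\"aki~\cite{HK91}; see~\cite{Var92} for traces.

\begin{lemma}\label{l:chain}
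$\Phi^{(d)}$ implies $\Phi^{(h)}$ for all $h$.
\end{lemma}
\begin{proof}
The solution sets of the $\Phi^{(h)}$ form a descending chain of right subspaces of $\mathbb D^d$. So $\Phi^{(h)}$ and $\Phi^{(h+1)}$ are equivalent for some $h\le d$. By the recursive definition, all later conjunctions are then equivalent to $\Phi^{(h)}$. \qed
\end{proof}

Putting the two phases together gives our main result.

\begin{theorem}\label{t:main}
Equivalence of tame liberal schemes is decidable. For $k$-tame liberal schemes it is decidable in time elementary in $k$ and in the sizes of the schemes.
\end{theorem}
\begin{proof}
Construct the machines of Lemma~\ref{l:machine}. If $k$ is not given, try $k=1,2,\ldots$ until both are $k$-tame. This can be tested, since the existence of $k$ independent dead ends of length $k$ is a monadic second-order property of halting paths, as in the proof of Lemma~\ref{l:aut}.

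For each table with at most $2s+m+2$ colours, construct $\lambda$, $T$ and $\gamma$. Check whether $\lambda T^j\gamma=0$ for all $j<d$, by expanding these finite sums in $\Z[\mathbb M]$. No computation in $\mathbb D$ is needed. By Lemmas~\ref{l:aut} and~\ref{l:chain} and Theorem~\ref{t:normal}, the check succeeds iff the machines agree on all patches of the table. By Lemma~\ref{l:table}, it succeeds for all these tables iff the schemes are equivalent. Every step takes elementary time. \qed
\end{proof}

\section{Applications}\label{s:app}

We first turn to the problem in the title.

\begin{corollary}\label{c:cons}
Equivalence of conservative schemes is decidable in elementary time.
\end{corollary}
\begin{proof}
A conservative scheme is liberal. Indeed, consider the first moment at which some term $u$ is computed again. Until then, each value was held by a single variable and never returned once overwritten. The first computation of $u$ overwrote one of the arguments of $u$, so that argument is no longer available.

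The successive values of one variable form a chain in the subterm order. Independent dead ends of length at least $2$ start with incomparable values, so there are at most $n$ of them. Hence the scheme is $(n+1)$-tame, and Theorem~\ref{t:main} applies. \qed
\end{proof}

A scheme without copy assignments is \emph{progressive} if, in every run, each assignment after the first reads the variable written by the previous one. Its assigned values form a strictly increasing chain, so it is liberal and $(n+2)$-tame. Theorem~\ref{t:main} thus contains Paterson's theorem on progressive schemes~\cite{Pat67}. It also allows a progressive scheme to be compared with a conservative one.

Next, consider schemes that compute no useless values. Their dead ends contain only inputs and atoms, so they are $3$-tame. They may have nested loops and re-initialize variables, subject to liberality.

\begin{corollary}
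Equivalence is decidable in elementary time for liberal schemes in which every value assigned in a halting run occurs in the result of that run.
\end{corollary}

Finally, the elementary bound fails if ``liberal'' is replaced by ``free''. A \emph{reset machine} has a finite control with binary nondeterministic choice, and counters that start at zero. A counter can be incremented, reset to zero, or decremented if it is positive. Reachability of a given control state is not primitive recursive~\cite{Sch10}.

\begin{theorem}\label{t:free}
Equivalence of free schemes has no primitive recursive decision procedure. This holds even for $k$-tame free schemes with $k$ linear in the number of variables.
\end{theorem}
\begin{proof}
Given a reset machine, we build schemes $S_0$ and $S_1$. Their control stores the state of the reset machine and a bit $e$, whose initial value is $0$ in $S_0$ and $1$ in $S_1$. Otherwise they are identical. Counter $i$ is represented by two variables $a_i,b_i$, initialized by $b_i:=a_i$. There are further variables $z,y_0,y_1$, and each test is preceded by $z:=g(z)$.
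\begin{itemize}
\item A choice is resolved by the test $q(z)$.
\item An increment is $b_i:=f(b_i)$, and a reset is $a_i:=b_i$.
\item A decrement tests $p(a_i,z)$ if $e=0$ and $p(b_i,z)$ if $e=1$. The outcome becomes the new value of $e$. Then $a_i:=f(a_i)$ is executed.
\item In the target state the scheme returns $y_e$. In other states without an instruction it loops.
\end{itemize}
Each test contains a new value of $z$, so the schemes are free. The values of a run lie on linearly many chains, which gives tameness as in Corollary~\ref{c:cons}.

Under one interpretation, both schemes simulate the same instructions and have the same variable contents. Once their bits agree, they agree forever. The bits agree after every decrement with $a_i=b_i$, since both schemes then test the same atom. So different results require that the target is reached with $a_i\ne b_i$ at all decrements. In that case the invariant $b_i=f^{c_i}(a_i)$ holds for the counter values $c_i\geq0$, and the simulated run is legal.

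Conversely, take a legal run to the target. Interpret $q$ so as to follow it, and at each decrement make $p(a_i,z)$ false and $p(b_i,z)$ true. Both bits then keep their initial values, and the results differ. \qed
\end{proof}

\section{Related Work}

Equivalence is decidable for Ianov's schemes, which have a single variable~\cite{Rut64}, and for progressive schemes~\cite{Pat67}. The connection between schemes with non-interacting variables and multitape automata goes back to~\cite{LPP70}. Bird solved the case of two tapes~\cite{Bir73}, and Harju and Karhum\"aki the general case~\cite{HK91}. Laurence et al.\ decided equivalence of structured schemes that are conservative, free and linear, where linear means that no symbol occurs twice~\cite{LDH03}. Theorem~\ref{t:main} covers the decidability of all these cases. It does not cover the structured linear free liberal schemes of~\cite{DHH07}, for which a polynomial algorithm is known, or Sabelfeld's through schemes~\cite{Sab90}. Figure~\ref{fig:classes} shows how some of the classes are related.

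\begin{figure}[htb]
\centering
\begin{tikzpicture}
\node (lib) at (0,3) {\underline{liberal}};
\node (tame) at (-1.6,2) {\textbf{tame liberal}};
\node (lin) at (3,2) {structured linear free liberal};
\node (cons) at (-3,1) {\textbf{conservative}};
\node (prog) at (0,1) {progressive};
\node (ind) at (-3,0) {multitape automata};
\draw (lib)--(tame) (lib)--(lin) (tame)--(cons) (tame)--(prog) (cons)--(ind);
\end{tikzpicture}
\caption{Equivalence for the classes in bold is decided here. It remains open for the underlined class.}\label{fig:classes}
\end{figure}

Our proof borrows several ideas besides those of~\cite{HK91,Var92}. Blum, Chandra and Wegman compare finite read-once branching programs through their multilinear polynomials~\cite{BCW80}. The function $\widehat F_M$ is such an expansion, taken around an interpretation given by a table. Genest, Kuske and Muscholl encode message sequence charts with bounded FIFO channels as traces~\cite{GKM06}, which suggested our namings. Here there are no given processes or channels, and the order $\prec$ and Lemma~\ref{l:width} take their place.

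The analysis of Herbrand equalities~\cite{MRS05,SPS17} also deals with uninterpreted terms in variables. It considers one execution path at a time, and so does not have to match tests made in different orders. The decrement in Theorem~\ref{t:free} simulates a disequality guard of the kind studied in~\cite{MRS05}. Reset machines were used in a similar way to obtain lower bounds for polynomial automata~\cite{BDSW17}.

\section{Conclusion}

Equivalence of conservative program schemes is decidable in elementary time, and equivalence of tame liberal schemes is decidable. We have not tried to minimize the number of exponentials.

This does not settle Paterson's question for all liberal schemes. Tameness enters only through Lemma~\ref{l:thin}(2). Without it, a loop can start arbitrarily many long computations that influence nothing but control, and a scheme with few variables may postpone any one of them. Then the antichains of $\prec$ are unbounded, and no fixed set of names suffices. Decidability for free schemes also remains open, but by Theorem~\ref{t:free} any procedure for them must have non-primitive-recursive complexity.

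\appendix

\section{Proof of Lemma~\ref{l:machine}}

A state of the machine records an instruction of the scheme, a map that lets each variable point to a register, and a list of truth values for some atoms over registers. The machine starts by computing the inputs into distinct registers. Since $m=n+1$, there is always a \emph{spare} register, to which no variable points. Whenever a register is overwritten, the entries of the list that mention it are erased.

An assignment $x_i:=f(\underline x)$ computes its term into a spare register and lets $x_i$ point there. Both successors of this step are equal. A copy assignment only changes a pointer. A test whose atom is on the list follows the recorded value. Any other test computes its atom into a spare register, branches on the bit, and adds the outcome to the list. A return instruction computes the result and enters $\mathsf{halt}$.

Steps that compute nothing are deterministic and are contracted. An infinite sequence of such steps is replaced by $\mathsf{trap}$. The number of states is at most doubly exponential. The machine simulates the scheme step by step and has the same terms.

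To prove (L), we show by induction on the length of a path that it computes no term twice and simulates an initial part of some run of the scheme. For an assignment, the term is new by liberality. For a test, suppose that its atom was tested before. Its arguments are held by variables now, and by liberality they have not been recomputed. So some variable has pointed to each of their registers ever since, and the atom is on the list. Hence every atom that the machine computes is new. Both outcomes are then consistent with the earlier ones, so both extensions of the path simulate runs of the scheme. \qed

\section{Proof of Lemma~\ref{l:table}}

By symmetry, assume that $M$ returns $t$ under $I$ and that $M'$ does not. If the run of $M'$ is finite, take two colours, $f^C=0$ for all $f$, and $\beta$ the identity. Let $\delta$ agree with $I$ on the terms of the two runs and vanish elsewhere. Both runs are then unchanged.

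Now let the run of $M'$ be infinite. Let $h$ be the maximal height of a term in the run of $M$, and call a term \emph{high} if its height exceeds $h$. By (L), from some moment on $M'$ computes only terms of height greater than $h+1$. Each such step reads a high term and writes a high term. So the set of registers with high contents eventually stops changing. After that moment, some state repeats within $\ell\le s$ steps.

Let $\pi$ be the run up to the first of these two visits, and let $\rho$ be the cycle of $\ell$ steps between them, including its bits. Then $\pi\rho^\omega$ is a path of $M'$. Let $t_0,t_1,\ldots$ be the terms computed along $\rho^\omega$. By (L), they are distinct from each other and from the terms of $\pi$. Each step of $\rho$ reads a register with high contents, also when $\rho$ is repeated. So all $t_j$ are high, and none of them occurs in the run of $M$.

Call the contents of the registers that $\rho$ does not write the \emph{fixed} terms. For $j\ge\ell$, each argument of $t_j$ is a fixed term or is $t_{j-e}$ with $1\le e\le\ell$. The root symbol, the fixed arguments and the offsets $e$ depend only on $j$ modulo $\ell$. At least one argument is not fixed, since otherwise $t_{j+\ell}=t_j$.

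We prescribe colours and define $\beta$ as follows.
\begin{itemize}
\item The term $t_j$ gets the colour $j\bmod 2\ell$, which $\beta$ maps to the bit chosen after computing $t_j$.
\item Each fixed term $u$ gets a new colour of its own, which $\beta$ maps to $I(u)$.
\item Two more colours are mapped to $0$ and $1$. Each remaining term $u$ of $\pi$ or of the run of $M$ gets the one that is mapped to $I(u)$.
\end{itemize}
This uses at most $2s+m+2$ colours, and the set of coloured terms is closed under subterms.

We claim that for $j\ge\ell$, the root symbol of $t_j$ and the colours of its arguments determine the colour of $t_j$. Suppose that $t_j$ and $t_{j'}$ agree in these data. They then have the same fixed arguments in the same places. Choose a place where the arguments are not fixed. After increasing $j$ or $j'$ by a multiple of $2\ell$, which preserves all colours involved, both terms have the same argument $t_i$ in that place. In any other non-fixed place, the indices of the two arguments are congruent modulo $2\ell$, and both differ from $i$ by less than $\ell$. So these indices are equal. Hence $t_j=t_{j'}$, and $j=j'$ by (L). The original indices were therefore congruent modulo $2\ell$, as claimed.

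By the claim, we can choose the maps $f^C$ so that they yield the prescribed colour for every $t_j$ with $j\ge\ell$. On a coloured term, let $\delta$ be the prescribed colour minus the value of $f^C$ on the prescribed colours of the arguments. On all other terms let $\delta$ be $0$. Then $\delta$ has finite support, and by induction on terms $\chi$ extends the prescribed colouring. Under $I_\delta$, the machine $M$ still returns $t$, while $M'$ follows $\pi\rho^\omega$ and diverges. \qed

\end{document}
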